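\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Log canonical rings in Kodaira dimension two]
{A short proof of finite generation for projective plt pairs
of Kodaira dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We reprove the theorem of Fujino and Liu on log canonical rings of
projective plt pairs of Kodaira dimension two, using neither a canonical
bundle formula nor the minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Much of higher-dimensional birational geometry has been guided by the
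following conjecture.

\begin{conj}\label{conj-fg}
For every complex projective lc pair $(X,\Delta)$ with rational
coefficients, the $\mathbb C$-algebra
$$
R(X,\Delta):=\bigoplus_{m\geq 0}
H^0(X,\mathcal O_X(\lfloor m(K_X+\Delta)\rfloor))
$$
is finitely generated.
\end{conj}

For klt pairs, it was proved by
Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite{bchm}, after
Osamu Fujino and Shigefumi Mori \cite{fujino-mori} had reduced it to the
big case. Fujino and Haidong Liu \cite{fujino-liu} proved it for plt
pairs of Kodaira dimension two, and Liu \cite{liu} extended their method
to lc pairs of Kodaira dimension two. Far more general statements have
appeared in recent preprints. Bakker--Filipazzi--Mauri--Tsimerman
\cite{bfmt} prove the b-semi-ampleness of the moduli part of the
canonical bundle formula. OpenAI \cite{openai} and Hu--Ji--Liu
\cite{hu-ji-liu} give proofs of the existence of good minimal models,
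which implies the whole of Conjecture \ref{conj-fg}. These works are much
deeper than the theorem of Fujino and Liu. Our purpose is to prove that
theorem directly, without any of the results just mentioned.

\begin{thm}[{Main Theorem, \cite[Theorem 1.2]{fujino-liu}}]\label{thm-main}
If $(X,\Delta)$ is a projective plt pair with rational coefficients and
$\kappa(X,K_X+\Delta)=2$, then the $\mathbb C$-algebra $R(X,\Delta)$ is
finitely generated.
\end{thm}

The proofs in \cite{fujino-liu} and \cite{liu} make the Iitaka fibration
toroidal by \cite{abramovich-karu} and construct a divisor $K_Y+B_Y+M_Y$
on its base. They then need a connectedness lemma, the nefness of the
moduli part \cite{fujino-gongyo}, a minimal model program on $Y$, a
second canonical bundle formula over the curves in $\lfloor B_Y\rfloor$,
the semi-ampleness of its moduli part (see \cite{ambro-shokurov}), and a
basepoint-free theorem for non-klt pairs.

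None of these steps occurs below. From the surface we take only the
positive part $P$ of a Zariski decomposition. Over each connected
component of the union of the $P$-trivial curves, a log canonical
threshold produces a divisor whose sections lift by the injectivity
theorem. So it is enough to find one section on this divisor. If the
threshold is positive, an Euler characteristic on a curve provides it. If
the threshold is zero, the divisor is smooth because the pair is plt, and
Simpson's theorem on cohomology support loci provides it. Hodge theory
enters only through three general cohomological theorems, which are
stated in Section \ref{sec-vanishing}.

The ingredients have well-known sources. Finite generation was approached
through Zariski decompositions by Fujita \cite{fujita}, Moriwaki
\cite{moriwaki}, and Kawamata \cite{kawamata-zariski}, and the divisor
$D_Y$ in Lemma \ref{lem-zariski} is defined as in
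\cite[Section 7]{fujino-liu}. The threshold, the lifting, and the Euler
characteristic argument belong to the Kawamata--Shokurov method, in the
form that Kawamata \cite{kawamata-pluri} gave it for nef and abundant
divisors (see also \cite{fukuda} and the proof of
\cite[Lemma 4.1]{fujino-liu}). The idea of producing sections by moving
inside a torsion coset is taken from Campana--Peternell
\cite{campana-peternell} and Campana--Koziarz--P\u aun \cite{ckp}. What
we add is the observation that this idea, applied on a boundary
component, gives a section of exactly the line bundle that the
injectivity theorem can lift. This makes the canonical bundle formula
unnecessary.

All varieties are defined over $\mathbb C$. Our terminology follows
\cite{kollar-mori} and \cite{lazarsfeld}.

\section{$\mathbb Q$-divisors and pairs}\label{sec-notation}

For a $\mathbb Q$-divisor $B=\sum b_iB_i$ with distinct prime divisors
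$B_i$, we write
$$
B^{=1}=\sum_{b_i=1}B_i,\qquad B^{<1}=\sum_{b_i<1}b_iB_i,\qquad
\{B\}=B-\lfloor B\rfloor.
$$
The divisor $\lceil -B^{<1}\rceil$ is always effective. We call $B$ a
boundary if $0\leq b_i\leq 1$ for all $i$, and we abbreviate simple
normal crossing to snc.

A statement holds \emph{for divisible $m$} if it holds for all positive
multiples $m$ of some positive integer. We write $H^q(X,D)$ for
$H^q(X,\mathcal O_X(D))$. On a normal variety $X$, we regard $H^0(X,D)$
as the subspace of $\mathbb C(X)$ consisting of $0$ and the functions
$\varphi$ with $\divisor\varphi+D\geq 0$. A dominant map $X\to Y$
identifies $\mathbb C(Y)$ with a subfield of $\mathbb C(X)$, and
equalities between spaces of sections are meant in this sense. Cartier
divisors are restricted to subvarieties as line bundles.

A pair $(X,\Delta)$, with $X$ normal, $\Delta\geq 0$, and $K_X+\Delta$
$\mathbb Q$-Cartier, is plt if all exceptional divisors over $X$ have
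discrepancy $>-1$. Let $\mu\colon V\to X$ be a log resolution of such a
pair, with $\dim X\geq 2$, and write
\begin{equation}\label{eq-resolution}
K_V+\Delta_V=\mu^*(K_X+\Delta)+E,
\end{equation}
where $\Delta_V$ and $E$ are effective without common components and $E$
is $\mu$-exceptional. Then $\Delta_V$ is a boundary. The components of
$\Delta_V^{=1}$ are pairwise disjoint, since blowing up the intersection
of two of them would give an exceptional divisor of discrepancy $-1$.

\section{Preliminary lemmas}\label{sec-lemmas}

This section contains two standard lemmas in which the canonical divisor
plays no role. The first one moves a section ring to a surface.

\begin{lem}\label{lem-zariski}
Let $D$ be an effective $\mathbb Q$-Cartier $\mathbb Q$-divisor on a
normal projective variety $X$ with $\kappa(X,D)=2$. Then there are a
birational morphism $\mu\colon V\to X$ from a normal projective variety,
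a surjective morphism $f\colon V\to Y$ onto a smooth projective surface,
and a nef and big $\mathbb Q$-divisor $P$ on $Y$ such that
$f^*P\leq\mu^*D$ and $H^0(Y,mP)=H^0(X,mD)$ for divisible $m$.
\end{lem}

\begin{proof}
The spaces $H^0(X,mD)$, for $m>0$ with $mD$ Cartier, contain $1$. Hence
they generate a subfield of $\mathbb C(X)$ of transcendence degree two.
Let $Y$ be a smooth projective model of this field and let $V$ be the
normalized graph of $X\dashrightarrow Y$. By the flattening theorem
\cite[Th\'eor\`eme 5.2.2]{raynaud-gruson}, the graph becomes flat over
$Y$ when $Y$ is replaced with a suitable higher smooth model. So we may
assume that $f$ maps no prime divisor to a point.

The divisors $f^*C$, where $C$ runs over the irreducible curves on $Y$,
then have no common components. Therefore
$$
D_Y:=\sum_C d_CC,\qquad d_C:=\max\{t\mid tf^*C\leq\mu^*D\},
$$
is an effective $\mathbb Q$-divisor, and it is the largest
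$\mathbb Q$-divisor on $Y$ with $f^*D_Y\leq\mu^*D$. A nonzero
$\varphi\in H^0(X,mD)$ lies in $\mathbb C(Y)$ and satisfies
$f^*(-\frac1m\divisor_Y\varphi)\leq\mu^*D$, so
$\divisor_Y\varphi+mD_Y\geq 0$. Thus $H^0(Y,mD_Y)=H^0(X,mD)$ for
divisible $m$.

The Zariski decomposition
\cite[Theorem 2.3.19 and Proposition 2.3.21]{lazarsfeld} gives a nef
$\mathbb Q$-divisor $P\leq D_Y$ with $H^0(Y,mP)=H^0(Y,mD_Y)$ for
divisible $m$. These spaces generate $\mathbb C(Y)$, so $P$ is big.
\end{proof}

The second lemma shows where $P$ can have base points.

\begin{lem}\label{lem-null}
Let $P$ be a nef and big $\mathbb Q$-divisor on a smooth projective
surface, and let $Z(P)$ be the union of the irreducible curves $C$ with
$P\cdot C=0$. Then there is an effective $\mathbb Q$-divisor $G$ such
that $\Supp G=Z(P)$ and $P-G$ is ample.
\end{lem}

\begin{proof}
By Kodaira's lemma, $P\sim_{\mathbb Q}H+F_0+F_1$, where $H$ is ample,
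$F_0$ and $F_1$ are effective, and $P$ has degree zero on the components
of $F_0$ and positive degree on those of $F_1$. If $P\cdot C=0$, then
$F_0\cdot C=-(H+F_1)\cdot C<0$. Hence $\Supp F_0=Z(P)$. For a small
rational $\delta>0$, the divisor $(1-\delta)P+\delta F_1$ is nef, so
$$
P-\delta F_0\sim_{\mathbb Q}(1-\delta)P+\delta F_1+\delta H
$$
is ample. We take $G=\delta F_0$.
\end{proof}

\section{On vanishing and non-vanishing theorems}\label{sec-vanishing}

Here we state the three cohomological results that we quote, and deduce a
non-vanishing lemma from the last one. We begin with Koll\'ar's
injectivity theorem, as generalized by Esnault--Viehweg
\cite[Section 5]{esnault-viehweg}, Ambro, and Fujino.

\begin{thm}[{\cite[Theorem 1.4]{fujino-injectivity}}]\label{thm-inj}
Let $\Gamma$ be a boundary $\mathbb Q$-divisor with snc support on a
smooth projective variety $V$. Let $M\sim_{\mathbb Q}K_V+\Gamma$ be a
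Cartier divisor and let $S$ be an effective Cartier divisor with
$\Supp S\subset\Supp\Gamma$. Then the natural map
$H^q(V,M)\to H^q(V,M+S)$ is injective for all $q$.
\end{thm}

Next comes Koll\'ar's vanishing theorem for snc divisors, which is due to
Ambro \cite{ambro-quasi} and Fujino.

\begin{thm}[{\cite[Theorem 1.1 (ii)]{fujino-vanishing}}]\label{thm-van}
Let $S$ be a reduced divisor and $\Gamma$ a boundary $\mathbb Q$-divisor
on a smooth projective variety. Assume that they have no common
components and that $S+\Gamma$ has snc support. Let $g\colon S\to W$ be a
morphism to a reduced projective scheme, and let $M$ be a Cartier divisor
on $S$ such that
$$
M\sim_{\mathbb Q}K_S+\Gamma|_S+g^*H
$$
for an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor $H$ on $W$. Then
$H^q(W,g_*\mathcal O_S(M))=0$ for all $q>0$.
\end{thm}

The third result is Simpson's theorem \cite{simpson}. The version with a
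boundary is due to Budur \cite{budur}. It follows from the original one
by a cyclic covering, as explained in \cite[Section 1.D]{ckp}.

\begin{thm}\label{thm-simpson}
Let $\Theta$ be a $\mathbb Q$-divisor with snc support and coefficients
in $[0,1)$ on a smooth projective variety $T$, and let
$M\sim_{\mathbb Q}K_T+\Theta$ be a Cartier divisor. Then
$$
\Sigma(M):=\{\beta\in\Pic^0(T)\mid H^0(T,M+\beta)\neq 0\}
$$
is a finite union of translates of abelian subvarieties by torsion
points.
\end{thm}

The following consequence takes over the role that the semi-ampleness of
the moduli part has in \cite{fujino-liu}. Its proof is modeled on
\cite[Section 1.E]{ckp}.

\begin{lem}\label{lem-nonvan}
Let $(T,\Theta)$ be as in Theorem \ref{thm-simpson}. Assume that
$K_T+\Theta\sim_{\mathbb Q}A+L$, where $A$ is an effective Cartier
divisor and $L$ is a numerically trivial $\mathbb Q$-divisor. Then
$H^0(T,A+mL)\neq 0$ for divisible $m$.
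\end{lem}

\begin{proof}
Some positive multiple of $L$ lies in the divisible group $\Pic^0(T)$.
Hence there is $\alpha\in\Pic^0(T)$ with $mL\sim m\alpha$ for divisible
$m$. Theorem \ref{thm-simpson} applies to $M=A+\alpha$, and
$-\alpha\in\Sigma(M)$ because $A$ is effective. So
$-\alpha\in\tau+J\subset\Sigma(M)$ for a torsion point $\tau$ and an
abelian subvariety $J$. If $m\tau=0$, then $m\alpha\in J$, and therefore
$$
(m-1)\alpha\in-\alpha+J=\tau+J\subset\Sigma(M).
$$
This says that $H^0(T,A+m\alpha)\neq 0$.
\end{proof}

\section{A basepoint-free theorem}\label{sec-bpf}

We now come to the main step. Condition (iii) below is a saturation
condition in the sense of Shokurov. Related basepoint-free theorems can
be found in \cite{fujino-saturation}.

\begin{thm}\label{thm-bpf}
Let $f\colon V\to Y$ be a surjective morphism from a smooth projective
variety onto a smooth projective surface. Let $P$ be a nef and big
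$\mathbb Q$-divisor on $Y$ and put $Z=Z(P)$. Let $B$ be a
$\mathbb Q$-divisor on $V$ such that $\Supp B\cup f^{-1}(Z)$ is an snc
divisor. Assume that
\begin{itemize}
\item[(i)] the coefficients of $B$ are at most one, and the components of
$B^{=1}$ are pairwise disjoint,
\item[(ii)] $K_V+B\sim_{\mathbb Q}f^*P$, and
\item[(iii)] $H^0(V,mf^*P+\lceil -B^{<1}\rceil)=H^0(Y,mP)$ for divisible
$m$.
\end{itemize}
Then $P$ is semi-ample.
\end{thm}

\begin{proof}
Take $G$ as in Lemma \ref{lem-null}. Since $P-G$ is ample, the base locus
of $|mP|$ lies in $Z$ for divisible $m$. Fix a connected component $Z_0$
of $Z$, with its reduced structure. The line bundle $\mathcal O_Y(mP)$
has degree zero on each irreducible component of $Z_0$, so a section
vanishes either everywhere or nowhere on $Z_0$. It is therefore enough to
find, for divisible $m$, a section of $\mathcal O_Y(mP)$ that is not
identically zero on $Z_0$.

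Let $G_0$ be the part of $G$ supported on $Z_0$. An irreducible curve
$C\subset Z\setminus Z_0$ has $(P-G_0)\cdot C=0$, and any other
irreducible curve has $(P-G_0)\cdot C\geq(P-G)\cdot C>0$. Hence
\begin{equation}\label{eq-positive}
P-G_0\ \text{is nef}\qquad\text{and}\qquad -G_0|_{Z_0}\ \text{is ample}.
\end{equation}

Let $c$ be the largest number such that all coefficients of
$B':=B+cf^*G_0$ are at most one. It is rational, and $c\geq 0$ by (i).
Let $S$ be the sum of the components of $(B')^{=1}$ that lie in
$f^{-1}(Z)$, and let $S_0$ be the sum of those that lie in $f^{-1}(Z_0)$.
Then $S_0$ is open and closed in $S$, and it is nonempty by the choice of
$c$. We write
$$
B'=S+\Gamma-A,\qquad A:=\lceil -(B')^{<1}\rceil,\qquad
\Gamma:=\{B'\}+(B')^{=1}-S.
$$
Here $0\leq A\leq\lceil -B^{<1}\rceil$, and $\Gamma$ is a boundary such
that no component of $\Gamma^{=1}$ lies in $f^{-1}(Z)$. Neither $A$ nor
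$\Gamma$ has a component in common with $S$. For an integer $m\geq 0$
such that $mP$ is Cartier, put $M_m:=mf^*P+A$. By (ii),
\begin{equation}\label{eq-adjoint}
M_m\sim_{\mathbb Q}K_V+S+\Gamma+f^*\bigl((m-1)P-cG_0\bigr).
\end{equation}

\medskip

\noindent\textbf{Step 1.} \emph{The restriction map
$H^0(V,M_m)\to H^0(S_0,M_m|_{S_0})$ is surjective for divisible $m$.}

Choose a rational number $0<\varepsilon<1$ so small that
$\Gamma+\varepsilon f^*G$ is a boundary. For $m\geq c+2$, the divisor
\begin{align*}
H&:=(m-1)P-cG_0-\varepsilon G\\
&\phantom{:}=(m-1-c-\varepsilon)P+c(P-G_0)+\varepsilon(P-G)
\end{align*}
is ample by \eqref{eq-positive}. By Bertini's theorem, there is an
effective $H'\sim_{\mathbb Q}f^*H$ such that
$\Gamma':=\Gamma+\varepsilon f^*G+H'$ is a boundary with snc support. We
have $M_m-S\sim_{\mathbb Q}K_V+\Gamma'$ by \eqref{eq-adjoint}, and
$S\subset\Supp f^*G\subset\Supp\Gamma'$. By Theorem \ref{thm-inj}, the
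map $H^1(V,M_m-S)\to H^1(V,M_m)$ is injective. Hence every section of
$M_m|_S$ lifts to $V$. The assertion follows because $S_0$ is open and
closed in $S$.

\medskip

\noindent\textbf{Step 2.} \emph{We have $H^0(S_0,M_m|_{S_0})\neq 0$ for
divisible $m$.}

Suppose first that $c>0$. Let $g\colon S_0\to Z_0$ be the restriction of
$f$, and put $\mathcal F:=g_*\mathcal O_{S_0}(A)$. Since $P|_{Z_0}$ is
numerically trivial, \eqref{eq-positive} shows that $(m-1)P-cG_0$ is
ample on $Z_0$ for every $m$, including $m=0$. We restrict
\eqref{eq-adjoint} to $S_0$, use adjunction, and apply Theorem
\ref{thm-van}. It follows that $\mathcal F\otimes\mathcal O_{Z_0}(mP)$
has no higher cohomology whenever $m\geq 0$ and $mP$ is Cartier. A
numerically trivial twist does not change the Euler characteristic, so
$$
h^0(S_0,M_m|_{S_0})
=\chi(\mathcal F\otimes\mathcal O_{Z_0}(mP))
=\chi(\mathcal F)
=h^0(S_0,A|_{S_0}).
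$$
The last number is positive, because $A$ is effective and contains no
component of $S_0$.

Suppose next that $c=0$, so that $B'=B$. Let $T$ be an irreducible
component of $S_0$. It is smooth, and by (i) it meets no other component
of $B^{=1}$. Thus (ii) and adjunction give
$$
K_T+\{B\}|_T\sim_{\mathbb Q}A|_T+(f^*P)|_T.
$$
Here $\{B\}|_T$ has snc support and coefficients in $[0,1)$, the divisor
$A|_T$ is effective, and $(f^*P)|_T$ is numerically trivial since
$f(T)\subset Z_0$. By Lemma \ref{lem-nonvan}, $H^0(T,M_m|_T)\neq 0$ for
divisible $m$. This suffices, as $T$ is a connected component of $S_0$.

\medskip

\noindent\textbf{Step 3.} \emph{Conclusion.}

By Steps 1 and 2, for divisible $m$ there is a section $s$ of
$\mathcal O_V(mf^*P+A)$ with $s|_{S_0}\neq 0$. Since
$0\leq A\leq\lceil -B^{<1}\rceil$, condition (iii) shows that $s$ is the
product of the canonical section of $\mathcal O_V(A)$ and the pull-back
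of a section $t$ of $\mathcal O_Y(mP)$. As $S_0$ is reduced and
$f(S_0)\subset Z_0$, the section $t$ is not identically zero on $Z_0$.
\end{proof}

\begin{rem}\label{rem-lc}
The disjointness in (i) is used only in the case $c=0$ of Step 2. Without
it, $S_0$ may be singular, and Lemma \ref{lem-nonvan} does not apply. For
this reason our argument does not recover the extension to lc pairs in
\cite{liu}.
\end{rem}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

It remains to put a plt pair into the setting of Theorem \ref{thm-bpf}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}K_X+\Delta$.
Take $\mu\colon V\to X$, $f\colon V\to Y$, and $P$ as in Lemma
\ref{lem-zariski}, and put $N:=\mu^*D-f^*P\geq 0$. The conclusions of
that lemma persist on any higher model of $V$. So we may assume that $V$
is smooth and that the union of $\Supp N$, $f^{-1}(Z(P))$, the strict
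transform of $\Supp\Delta$, and the exceptional locus of $\mu$ is an snc
divisor. With $\Delta_V$ and $E$ as in \eqref{eq-resolution}, we set
$$
B:=\Delta_V-E-N.
$$

Condition (i) of Theorem \ref{thm-bpf} holds because $B\leq\Delta_V$ and
$(X,\Delta)$ is plt. Condition (ii) holds because
$K_V+B\sim_{\mathbb Q}\mu^*D-N=f^*P$. For divisible $m$, we have
$0\leq\lceil -B^{<1}\rceil\leq\lceil E+N\rceil\leq m(E+N)$, and hence
$$
H^0(Y,mP)\subset H^0(V,mf^*P+\lceil -B^{<1}\rceil)
\subset H^0(V,m\mu^*D+mE).
$$
Since $E$ is effective and $\mu$-exceptional, the last space equals
$H^0(X,mD)=H^0(Y,mP)$. This proves (iii).

By Theorem \ref{thm-bpf}, $P$ is semi-ample. Put $R=R(X,\Delta)$. For a
suitable positive integer $r$, the Veronese subring
$$
R^{(r)}\simeq\bigoplus_{m\geq 0}H^0(X,mrD)=\bigoplus_{m\geq 0}H^0(Y,mrP)
$$
is therefore finitely generated. Finally, $R$ is a domain. If the
$R^{(r)}$-module $\bigoplus_{m\equiv i\ (\mathrm{mod}\ r)}R_m$ contains a
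nonzero homogeneous element $u$, then multiplication by $u^{r-1}$
identifies it with an ideal of $R^{(r)}$. Thus $R$ is a finite
$R^{(r)}$-module, and so it is a finitely generated $\mathbb C$-algebra.
\end{proof}

\end{document}
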